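\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage[reqno, namelimits, sumlimits]{amsmath}
\usepackage{amssymb, amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rp}{{\mathbb R^3_+}}
\newcommand{\dv}{{\rm div}\,}

\title{Short Proofs of the Barker--Seregin Theorems on Ancient Solutions in Half Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Our purpose is to give short proofs of the two main theorems of Barker and Seregin \cite{BS} on mild bounded ancient solutions to the Navier-Stokes equations in half space. Such solutions arise when a flow is magnified near a possible singular point on a no-slip boundary, see \cite{SS}, and \cite{KNSS} for the interior case. The first theorem says that they are smooth up to the boundary, with all derivatives bounded. The second identifies them, among all bounded ancient solutions, by their pressure.

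We write $x=(x',x_3)$, $x^*=(x',-x_3)$, $\nabla'=(\partial_1,\partial_2)$, and
$$Q_-=\mathbb R^3\times]-\infty,0[,\qquad Q_-^+=\Rp\times]-\infty,0[,\qquad Q_A^+=\Rp\times]A,0[.$$
The index $\beta$ takes the values $1,2$. For a tensor $F$, we put $(\dv F)_j=\partial_mF_{jm}$ and $F:\nabla\varphi=F_{jm}\partial_m\varphi_j$. A vector field in $\Rp$ is \textit{solenoidal} if its extension by zero has zero divergence in $\mathbb R^3$. The orthogonal projection of $L_2(\Rp)$ onto solenoidal fields is denoted by $P$. A field $u$ in $Q_-^+$ is \textit{divergence free} if $u(\cdot,t)$ is solenoidal for almost all $t$, or equivalently if $\int_{Q_-^+}u\cdot\nabla q\,dz=0$ for all $q\in C_0^\infty(Q_-)$.

A field $\varphi\in C_0^\infty(Q_-)$ will be called \textit{admissible} if $\varphi=0$ on $x_3=0$ and $\dv\varphi=0$ in $Q_-^+$. For a bounded divergence free $u$, the weak form of the problem
\begin{equation}\label{stokes}
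\partial_tu-\Delta u+\nabla p=-\dv F\quad\mbox{in }Q_-^+,\qquad u|_{x_3=0}=0
\end{equation}
is the identity
\begin{equation}\label{weak}
\int\limits_{Q_-^+}\Big(u\cdot(\partial_t\varphi+\Delta\varphi)+F:\nabla\varphi\Big)dz=0\quad\mbox{for all admissible }\varphi.
\end{equation}
The Navier-Stokes equations correspond to $F=u\otimes u$.

Mild solutions are defined through Solonnikov's Green function $G=G^1+G^2$, see \cite{Sol1973}. With $\Gamma$ the heat kernel and $E(x)=-1/(4\pi|x|)$, it is given by
$$G^1_{ij}(x,y,t)=\delta_{ij}\big(\Gamma(x-y,t)-\Gamma(x-y^*,t)\big),$$
$$G^2_{i\beta}(x,y,t)=4\frac{\partial}{\partial x_\beta}\int\limits_0^{x_3}\int\limits_{\mathbb R^2}\frac{\partial E}{\partial x_i}(x-z)\Gamma(z-y^*,t)dz,\qquad G^2_{i3}=0.$$
We regard the row $G_i=(G_{i1},G_{i2},G_{i3})$ as a vector field in the variable $y$ and set
\begin{equation}\label{defK}
K_{ijm}(x,y,t)=\frac{\partial}{\partial y_m}\big(PG_i(x,\cdot,t)\big)_j(y).
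\end{equation}
In \cite{BS}, the same kernel is written as $\nabla_y(\Delta_y\Phi_i-\nabla_y{\rm div}_y\Phi_i)$, where $\Phi_i$ is the potential with $\Delta_y\Phi_i=G_i$ and with $\partial_{y_3}\Phi_{i\beta}=\Phi_{i3}=0$ on $y_3=0$. Indeed, the field in brackets has zero divergence and zero normal trace, and it differs from $G_i$ by a gradient, so it equals $PG_i$. We abbreviate
$$(S(t)a)_i(x)=\int\limits_\Rp G_{ij}(x,y,t)a_j(y)dy,$$
$$(\mathcal K(t)F)_i(x)=\int\limits_\Rp K_{ijm}(x,y,t)F_{jm}(y)dy,$$
and we often write $u(t)$ for $u(\cdot,t)$.

\begin{definition}\label{defmild}
A mild bounded ancient solution is a bounded divergence free field $u$ in $Q_-^+$ such that
\begin{equation}\label{mild}
u(t)=S(t-A)u(A)+\int\limits_A^t\mathcal K(t-\tau)(u\otimes u)(\tau)d\tau
\end{equation}
everywhere in $\Rp$, whenever $A<t<0$.
\end{definition}

The statements involve one more classical operator. Let $[f]_\Omega$ be the mean of $f$ over $\Omega$, and let $B_+$ be the upper unit half ball. For a tensor $H\in L_\infty(\Rp)$, we denote by $p^1_H$ the unique function such that $[p^1_H]_{B_+}=0$, the even extension of $p_H^1$ lies in $BMO(\mathbb R^3)$, and
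\begin{equation}\label{defp1}
\int\limits_\Rp p^1_H\Delta\phi\,dx=-\int\limits_\Rp H:\nabla^2\phi\,dx
\end{equation}
for all $\phi\in C_0^\infty(\mathbb R^3)$ with $\partial_3\phi=0$ on $x_3=0$. It is obtained by reflection and Riesz transforms, depends linearly on $H$, and satisfies
\begin{equation}\label{bmo}
\|p^1_H\|_{BMO}\leq c\|H\|_\infty.
\end{equation}

The following are Theorems 1.3 and 1.4 of \cite{BS}, in the numbering of the arXiv version.

\begin{theorem}\label{smooth}
Every mild bounded ancient solution $u$ is of class $C^\infty$ up to the boundary and solves (\ref{stokes}) with $F=u\otimes u$ and a smooth pressure $p$. For all $k,l=0,1,\dots$,
$$\sup_{Q_-^+}\big(|\partial_t^k\nabla^lu|+|\partial_t^k\nabla^{l+1}p|\big)+\|\partial_t^kp^1_{u\otimes u}\|_{L_\infty(BMO)}\leq C(k,l,\|u\|_\infty).$$
\end{theorem}

\begin{theorem}\label{equiv}
For $u\in L_\infty(Q_-^+)$, the following are equivalent.

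{\rm (i)} After a change on a null set, $u$ is a mild bounded ancient solution.

{\rm (ii)} The field $u$ is divergence free and there is a pressure $p=p^1_{u\otimes u}+p^2$ such that
\begin{equation}\label{weakp}
\int\limits_{Q_-^+}\Big(u\cdot(\partial_t\varphi+\Delta\varphi)+u\otimes u:\nabla\varphi+p\,\dv\varphi\Big)dz=0
\end{equation}
for all $\varphi\in C_0^\infty(Q_-)$ vanishing on $x_3=0$. Here, for every $t<0$, the function $p^2(\cdot,t)$ is harmonic in $\Rp$ and
\begin{equation}\label{p2}
|\nabla p^2(x,t)|\leq C\ln(2+1/x_3),\qquad\lim_{x_3\to\infty}\sup_{x'\in\mathbb R^2}|\nabla p^2(x,t)|=0,
\end{equation}
with $C$ independent of $x$ and $t$.
\end{theorem}

We shall see that (i) in fact implies $|\nabla p^2|\leq C/(1+x_3)$. It is conjectured in \cite{SS} that all solutions of Definition \ref{defmild} vanish. For two-dimensional results under additional assumptions, see \cite{GHM} and \cite{Ser}.

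In \cite{BS}, Theorem \ref{smooth} comes from a bootstrap for approximate solutions, which alternates between $\nabla u$, the pressure, and $\partial_tu$. It uses the local $L_s$-theory of the heat and Laplace equations, two lemmas on integral operators in uniformly local spaces, and the regularity theory of the stationary Stokes system. Later, Dong and Pan \cite{DP}, following \cite{DZ}, proved that bounded mild solutions are even analytic in time. They differentiate the integral equation with weights $t^k$ and use bounds on time derivatives of all orders of both kernels. Their theorem, followed by the stationary theory, is the shortest earlier route to Theorem \ref{smooth} that we know.

Our proof has two steps. First, we average (\ref{mild}) over the initial time. This gives $u=\mathcal Lu+\mathcal B(u\otimes u)$, where $\mathcal L$ and $\mathcal B$ are convolutions in $(x',t)$, $\mathcal L$ gains a derivative in these variables, and $\mathcal B$ has small norm. One inequality for difference quotients then bounds all derivatives in $(x',t)$. Second, we read the curl of the equation as an ordinary differential equation in $x_3$ and integrate it. Both steps take place in $L_\infty$, and neither uses elliptic or parabolic regularity theory. Theorem \ref{equiv} is deduced from the mean value property of $\nabla p^2$, which turns the decay in (\ref{p2}) into a statement about averages of $u$. Unlike in \cite{BS}, no preliminary regularity of the solutions in (ii) is needed.

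Several ingredients are borrowed. Difference quotients in time are a standard tool for mild solutions, see \cite[Chapter 6]{Pazy}. Treating tangential derivatives first goes back to Nirenberg \cite{Nir}. For bounded solutions of the linear Stokes system this was done in \cite[Lemma 4.1]{JSS}, where the boundary condition is also recovered in the way we use. Pairing $\nabla_yG$ with a $BMO$ pressure comes from \cite{SS}. As in \cite{BS}, we rely on Solonnikov's estimate for $G^2$, and we reduce the implication (ii)$\Rightarrow$(i) to the linear Liouville theorem of \cite{JSS}. No result proved in \cite{BS} or \cite{DP} is used.

\section{Proof of Theorem \ref{smooth}}

Throughout, $M=1+\|u\|_\infty$. Constants $c$ are absolute, constants $C$ depend only on $M$, and $\|\cdot\|_1$ is the norm of $L_1(\Rp)$.

We take two facts from Solonnikov's work. First, on solenoidal fields in $L_2(\Rp)$, the operators $S(t)$ form the Stokes semigroup with the no-slip condition, see \cite{Sol1973} and \cite{Sol2003}. Second, let $D$ stand for any of the operators $I$, $\sqrt t\,\partial_{x_i}$, $t\partial_t$. Then, for $\gamma=(\gamma',\gamma_3)$ with $|\gamma|\leq1$,
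\begin{equation}\label{sol}
|D\partial_y^\gamma G^2(x,y,t)|\leq c\,t^{-\gamma_3/2}\big(|x-y^*|+\sqrt t\big)^{-3-|\gamma'|}e^{-y_3^2/(ct)}.
\end{equation}
This is a special case of \cite[(2.38)]{Sol2003UMN}. Integrating first in $y'$ and then in $y_3$, we find
\begin{equation}\label{G2}
\|DG^2(x,\cdot,t)\|_1+\sqrt t\,\|D\nabla_yG^2(x,\cdot,t)\|_1\leq\frac{c\sqrt t}{x_3+\sqrt t}.
\end{equation}
Since $G^2_{i3}=0$, the divergence of $G^2_i$ contains only tangential derivatives, so
\begin{equation}\label{divG2}
|D\,{\rm div}_yG^2_i(x,y,t)|\leq c\big(|x-y^*|+\sqrt t\big)^{-4}.
\end{equation}

The next two lemmas give the basic properties of the linear problem. These properties are essentially known, see \cite{Sol2003} and \cite{SS}, but the proofs are short and we include them.

\begin{lemma}\label{proj}
Let $g$ be a smooth vector field in $\overline{\Rp}$, with $g_3=0$ on $y_3=0$ and $g(y)=O(|y|^{-3})$ at infinity. Suppose that, for some $x$, $N$, and $r>0$,
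$$\|\nabla g\|_1\leq N/r,\qquad|\dv g(y)|\leq N(|x-y|+r)^{-4}.$$
Then $\|\nabla Pg\|_1\leq cN/r$.
\end{lemma}

\textsl{Proof.} Let $F\in C_0^\infty(\Rp)$. Then $p^1_F$ is a Neumann potential up to a constant, so it is smooth and bounded, and $P\dv F=\dv F+\nabla p^1_F$. Since $g_3=0$ on the boundary, for any constant $\mu$ we have
$$\int\limits_\Rp F:\nabla Pg\,dy=-\int\limits_\Rp g\cdot P\dv F\,dy=\int\limits_\Rp\Big(F:\nabla g+(p^1_F-\mu)\,\dv g\Big)dy.$$
Let $\mu$ be the mean over $B(x,r)$ of the even extension of $p_F^1$. By (\ref{bmo}) and the elementary inequality
$$\int\limits_{\mathbb R^3}\frac{|f(y)-[f]_{B(x,r)}|}{(|x-y|+r)^4}dy\leq\frac cr\|f\|_{BMO},$$
see \cite{FS}, the right-hand side is at most $cN\|F\|_\infty/r$ in modulus. Now take the supremum over $F$. $\Box$

\medskip
By (\ref{sol})--(\ref{divG2}) and the Gaussian bounds for $G^1$, the lemma applies to $g=DG_i(x,\cdot,t)$ with $r=\sqrt t$ and $N=c$. Hence there is an absolute constant $c_0$ such that
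\begin{equation}\label{L1}
\|DG(x,\cdot,t)\|_1+\sqrt t\,\|DK(x,\cdot,t)\|_1\leq c_0.
\end{equation}
In particular, both kernels are continuous $L_1$-valued functions of $(x,t)$ for $t>0$. It follows that, for bounded $a$ and $F$, the field
\begin{equation}\label{duhamel}
v(t)=S(t-A)a+\int\limits_A^t\mathcal K(t-\tau)F(\tau)d\tau
\end{equation}
is bounded and continuous in $\overline{\Rp}\times]A,0[$. So mild bounded ancient solutions are continuous.

\begin{lemma}\label{linear}
Let $a\in L_\infty(\Rp)$ be solenoidal and let $F\in L_\infty(Q_A^+)$. Then the field (\ref{duhamel}) is solenoidal for each $t$, and for all admissible $\varphi$
\begin{equation}\label{weakA}
\int\limits_{Q_A^+}\Big(v\cdot(\partial_t\varphi+\Delta\varphi)+F:\nabla\varphi\Big)dz+\int\limits_\Rp a\cdot\varphi(\cdot,A)dx=0.
\end{equation}
\end{lemma}

\textsl{Proof.} Suppose first that $a\in L_2$ and $F\in C_0^\infty(Q_A^+)$. By (\ref{defK}), $\mathcal K(t)F=-S(t)P\dv F$. So $v$ is the finite energy solution of the Stokes problem, and both assertions hold.

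By (\ref{L1}) and dominated convergence, both assertions survive bounded almost everywhere convergence of $a$ and $F$. Every bounded $F$ is such a limit of tensors in $C_0^\infty(Q_A^+)$. To approximate $a$, extend it by zero and take the Poincar\'e potential $b(x)=\int_0^1s\,a(sx)\times x\,ds$. It satisfies ${\rm curl}\,b=a$ and $|b(x)|\leq|x|\|a\|_\infty$, and it vanishes for $x_3<0$. Let $\phi\in C_0^\infty(\mathbb R^3)$ equal $1$ near the origin. The fields
$${\rm curl}\big(\phi(x/n)b\big)=\phi(x/n)a+n^{-1}(\nabla\phi)(x/n)\times b$$
are solenoidal, compactly supported, and uniformly bounded, and they converge to $a$ pointwise. $\Box$

\medskip
Taking $A$ below the support of $\varphi$, we see that a mild bounded ancient solution satisfies (\ref{weak}) with $F=u\otimes u$. We now come to the two steps of the proof.

\begin{pro}\label{tangential}
If $u$ is a mild bounded ancient solution, then $\|\partial_t^k(\nabla')^lu\|_\infty\leq C(k,l,M)$ for all $k$ and $l$.
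\end{pro}

\textsl{Proof.} Define $T$ by $2c_0\sqrt T=1/(4M)$. Fix $\rho\in C_0^\infty(]0,T[)$ with $\rho\geq0$ and $\int\rho=1$, and let $\chi(s)=\int_s^T\rho$. Put $A=t-\lambda$ in (\ref{mild}), multiply by $\rho(\lambda)$, and integrate in $\lambda$. This gives
\begin{equation}\label{averaged}
u=\mathcal Lu+\mathcal B(u\otimes u)\quad\mbox{in }Q_-^+,
\end{equation}
where
$$\mathcal Lf(t)=\int\limits_0^T\rho(s)S(s)f(t-s)ds,\qquad\mathcal BF(t)=\int\limits_0^T\chi(s)\mathcal K(s)F(t-s)ds.$$

For $h>0$, consider the shifts $\sigma_0f(x,t)=f(x,t-h)$ and $\sigma_\beta f(x,t)=f(x-he_\beta,t)$, and the difference quotients $\delta_j=(I-\sigma_j)/h$, $j=0,1,2$. They act on $L_\infty(Q_-^+)$. They commute with $\mathcal L$ and $\mathcal B$, since $G$ and $K$ depend on $x'$ and $y'$ only through $x'-y'$. Moreover,
\begin{equation}\label{LB}
\|\delta_j\mathcal Lf\|_\infty\leq C\|f\|_\infty,\qquad\|\mathcal BF\|_\infty\leq\frac1{4M}\|F\|_\infty.
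\end{equation}
For the first bound, note that the kernel $\rho(s)G(x,y,s)$ vanishes near $s=0$ and $s=T$. So, by (\ref{L1}), its first derivatives in $x$ and $s$ are integrable in $(y,s)$, uniformly in $x$. The second bound follows from $0\leq\chi\leq1$ and $\int_0^Tc_0s^{-1/2}ds=1/(4M)$.

Let $N_m$ be the supremum of $\|\delta u\|_\infty$ over all $h>0$ and all products $\delta$ of at most $m$ of the operators $\delta_j$. Thus $N_0\leq M$. Suppose that $N_{m-1}<\infty$ and that $\delta$ has $m$ factors. The rule $\delta_j(fg)=(\delta_jf)g+(\sigma_jf)\delta_jg$ splits $\delta(u\otimes u)$ into $2^m$ terms. In two of them all the quotients fall on the same factor, and each of the others is bounded by $N_{m-1}^2$. Applying $\delta$ to (\ref{averaged}) and using (\ref{LB}), we get
$$\|\delta u\|_\infty\leq CN_{m-1}+\frac1{4M}\Big(2M\|\delta u\|_\infty+2^mN_{m-1}^2\Big).$$
For fixed $h$ the number $\|\delta u\|_\infty$ is finite, so it can be absorbed:
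$$\|\delta u\|_\infty\leq2CN_{m-1}+2^mN_{m-1}^2.$$
By induction, $N_m\leq C(m,M)$ for every $m$. As $h\to0$, the quotients $\delta u$ converge to the corresponding derivatives in the sense of distributions, and the bounds persist. $\Box$

\medskip
For $j\geq0$, let $Y_j$ be the space of functions $f$ in $Q_-^+$ such that $\partial_3^i\partial_t^k(\nabla')^lf\in L_\infty(Q_-^+)$ for all $i\leq j$ and all $k$ and $l$. By the Leibniz rule, each $Y_j$ is an algebra. We have just shown that $u\in Y_0$. The case $F=0$ of the next statement is included for use in Section 3.

\begin{pro}\label{normal}
Let $u\in Y_0$ be divergence free and satisfy (\ref{weak}) with $F=u\otimes u$ or with $F=0$. Then every derivative of $u$ is bounded in $Q_-^+$, in terms of finitely many of the norms $\|\partial_t^k(\nabla')^lu\|_\infty$. Moreover, (\ref{stokes}) holds classically with a smooth pressure $p$.
\end{pro}

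\textsl{Proof.} By (\ref{weak}), the distribution $f=\Delta u-\partial_tu-\dv F$ is curl free in $Q_-^+$. Writing $\Delta'=\partial_1^2+\partial_2^2$, we obtain from $\partial_3f_\beta=\partial_\beta f_3$ and $\dv u=0$ that
\begin{align*}
\partial_3^3u_\beta&=\partial_3(\partial_tu_\beta-\Delta'u_\beta+\partial_mF_{\beta m})+\partial_\beta(\Delta u_3-\partial_tu_3-\partial_mF_{3m}),\\
\partial_3^3u_3&=-\partial_3^2(\partial_1u_1+\partial_2u_2).
\end{align*}
No term on the right contains more than two derivatives in $x_3$. Therefore
\begin{equation}\label{ode}
\partial_3^3u=g_0+\partial_3g_1+\partial_3^2g_2,
\end{equation}
where the components of $g_0,g_1,g_2$ are linear combinations of components of $u$ and $F$ and of their derivatives in $(x',t)$. In particular, $g_0,g_1,g_2\in Y_j$ whenever $u\in Y_j$.

To integrate (\ref{ode}), take $\omega\in C^\infty([0,1])$ vanishing near $1$ and put
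$$J_\omega g(x,t)=\int\limits_0^1\omega(s)g(x+se_3,t)ds.$$
Only upward shifts occur, so $J_\omega$ acts on distributions in $Q_-^+$. It is bounded on $L_\infty$, commutes with derivatives, and satisfies
\begin{equation}\label{J}
\partial_3J_\omega g=J_\omega\partial_3g=-\omega(0)g-J_{\omega'}g.
\end{equation}
Hence every such operator maps $Y_j$ into $Y_{j+1}$. Now choose $\omega$ equal to $s^2/2$ near $s=0$, and apply $J_\omega$ to (\ref{ode}). Since $\omega(0)=\omega'(0)=0$ and $\omega''(0)=1$, formula (\ref{J}) gives
$$u=-J_{\omega'''}u-J_\omega g_0+J_{\omega'}g_1-J_{\omega''}g_2.$$
So $u\in Y_j$ implies $u\in Y_{j+1}$. By induction, all derivatives of $u$ are bounded as stated, and $u$ is smooth up to the boundary.

The field $f$ is now smooth and curl free, so $f=\nabla p$ with a smooth $p$. On the boundary, $u_3=0$ because $u$ is divergence free. For the other components, let $\eta\in C_0^\infty(Q_-)$, $\theta=x_3^2\eta/2$, and $\varphi=\partial_3\theta\,e_\beta-\partial_\beta\theta\,e_3$. This field is admissible, and $\partial_3\varphi=\eta e_\beta$ on $x_3=0$. Integration by parts in (\ref{weak}) leaves only $\int_{x_3=0}u_\beta\eta\,dx'dt=0$. Hence $u_\beta=0$ on the boundary. $\Box$

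\medskip
Propositions \ref{tangential} and \ref{normal} give the bounds of Theorem \ref{smooth} for $u$, and hence for $\nabla p=\Delta u-\partial_tu-\dv(u\otimes u)$. In particular, $t\mapsto(u\otimes u)(t)$ is a smooth map into $L_\infty(\Rp)$ with bounded derivatives. Since $H\mapsto p^1_H$ is linear and bounded, $\partial_t^kp^1_{u\otimes u}=p^1_{\partial_t^k(u\otimes u)}$, and (\ref{bmo}) gives the remaining bound. This proves Theorem \ref{smooth}. $\Box$

\section{Proof of Theorem \ref{equiv}}

Fix a radial function $\psi\in C_0^\infty(B(0,1/2))$ with $\psi\geq0$ and $\int\psi=1$. For $x\in\Rp$, set
$$\psi_x(y)=x_3^{-3}\psi\Big(\frac{y-x}{x_3}\Big),\qquad\langle f\rangle_x=\int\limits_\Rp\psi_xf\,dy.$$
If $f$ is harmonic, then $\langle f\rangle_x=f(x)$. Moving derivatives onto $\psi_x$, we also see that
$$|\langle\Delta f\rangle_x|\leq cx_3^{-2}\|f\|_\infty,\qquad|\langle\nabla f\rangle_x|\leq cx_3^{-1}\|f\|_{BMO}.$$
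Write $p^1=p^1_{u\otimes u}$. Whenever (\ref{weakp}) holds with $p=p^1+p^2$ and $p^2$ harmonic, testing it with $\psi_x$ gives, in the sense of distributions in $t$,
\begin{equation}\label{meanvalue}
\big|\partial_t\langle u(t)\rangle_x+\nabla p^2(x,t)\big|=\big|\langle\Delta u-\dv(u\otimes u)-\nabla p^1\rangle_x\big|\leq\frac C{x_3}
\end{equation}
for $x_3\geq1$. Both implications follow from comparing this with the next lemma.

\begin{lemma}\label{averages}
Let $v$ be given by (\ref{duhamel}) with bounded $a$ and $F$. If $0<t-A\leq x_3^2$, then
$$|\langle v(t)-a\rangle_x|\leq\frac c{x_3}\Big(\sqrt{t-A}\,\|a\|_\infty+(t-A)\|F\|_\infty\Big).$$
\end{lemma}

\textsl{Proof.} Put $r=x_3$ and $g(y,s)=\int\psi_x(z)G_i(z,y,s)dz$. By (\ref{defK}),
$$\langle v_i(t)\rangle_x=\int\limits_\Rp a\cdot g(t-A)\,dy+\int\limits_A^t\int\limits_\Rp F(\tau):\nabla Pg(t-\tau)\,dyd\tau.$$
So it is enough to show that, for $0<s\leq r^2$,
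\begin{equation}\label{two}
\|g(s)-\psi_xe_i\|_1\leq c\sqrt s/r,\qquad\|\nabla Pg(s)\|_1\leq c/r.
\end{equation}

Split $g=g^1+g^2$ according to $G=G^1+G^2$. The field $g^1$ is the heat evolution in $\mathbb R^3$ of the odd extension of $\psi_xe_i$. Hence
$$\|g^1(s)-\psi_xe_i\|_1\leq cs/r^2,\qquad|\nabla g^1(y,s)|\leq c(|x-y|+r)^{-4}.$$
Indeed, translation and scaling reduce these bounds to the case $x=e_3$, $s\leq1$, in which the initial value is one fixed test function.

For $z$ in the support of $\psi_x$ and $y\in\Rp$, we have $z_3\geq r/2$ and $|z-y^*|\geq|x-y^*|/2\geq(|x-y|+r)/4$. So (\ref{G2}) and (\ref{divG2}) give
$$\|g^2(s)\|_1\leq\frac{c\sqrt s}r,\qquad\|\nabla g^2(s)\|_1\leq\frac cr,\qquad|\dv g^2(y,s)|\leq\frac c{(|x-y|+r)^4}.$$
The first bound in (\ref{two}) follows by addition, and the second from Lemma \ref{proj}. $\Box$

\medskip
\textsl{Proof that (i) implies (ii).} Let $p$ be the pressure from Theorem \ref{smooth}. Integration by parts gives (\ref{weakp}). The function $p^2=p-p^1$ is harmonic, since $\Delta p=-{\rm div}\,\dv(u\otimes u)=\Delta p^1$.

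The tensor $u\otimes u$ and its gradient vanish on $x_3=0$. Apply (\ref{defp1}) to $\phi(x)+\phi(x^*)$, with an arbitrary $\phi\in C_0^\infty(\mathbb R^3)$, and integrate by parts twice on the right. This shows that $\Delta p^1=-\partial_iu_j\partial_ju_i$ in all of $\mathbb R^3$, both sides being extended evenly. The interior gradient estimate for the Poisson equation on unit balls then gives
$$\|\nabla p^1\|_\infty\leq c\|\nabla u\|_\infty^2+c\|p^1\|_{L_\infty(BMO)}\leq C.$$
Hence $|\nabla p^2|\leq C$ in $Q_-^+$.

Now let $x_3\geq1$ and $t-1\leq A<t$. Lemma \ref{averages} applies to $u$. It also applies to the time difference quotient $\delta_0u$, which has the form (\ref{duhamel}) with $a=\delta_0u(A)$ and $F=\delta_0(u\otimes u)$. By Theorem \ref{smooth}, these data are bounded uniformly in $h$. Letting $h\to0$, we obtain
$$|\langle u(t)-u(A)\rangle_x|+|\langle\partial_tu(t)-\partial_tu(A)\rangle_x|\leq C/x_3.$$
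Since
$$\partial_tu(t)=u(t)-u(t-1)+\int\limits_{t-1}^t\big(\partial_tu(t)-\partial_tu(A)\big)dA,$$
it follows that $|\langle\partial_tu(t)\rangle_x|\leq C/x_3$. By (\ref{meanvalue}), the same bound holds for $\nabla p^2(x,t)$. Thus $|\nabla p^2|\leq C/(1+x_3)$ in $Q_-^+$, which implies (\ref{p2}). $\Box$

\medskip
For the converse we use the Liouville theorem of Jia, Seregin, and \v Sver\'ak \cite[Theorem 1.1]{JSS}: \textit{a bounded divergence free field $w$ in $Q_-^+$ satisfying (\ref{weak}) with $F=0$ has the form $(w_1(x_3,t),w_2(x_3,t),0)$.}

\medskip
\textsl{Proof that (ii) implies (i).} For $\phi\in C_0^\infty(\Rp)$, the function $t\mapsto\int u(t)\cdot\phi\,dx$ has a bounded derivative, by (\ref{bmo}), (\ref{weakp}), and (\ref{p2}). After a change on a null set of times, $u(t)$ is therefore weakly-$*$ continuous in $L_\infty(\Rp)$ and solenoidal for every $t$.

Fix $A<0$ and define $v$ by (\ref{duhamel}) with $a=u(A)$ and $F=u\otimes u$. Take an admissible $\varphi$ in (\ref{weakp}) and cut it off in time at $t=A$. By weak-$*$ continuity, (\ref{weakA}) then holds with $u$ in place of $v$. Let $w=u-v$ for $t>A$ and $w=0$ for $t\leq A$. By Lemma \ref{linear}, $w$ is bounded and divergence free, and it satisfies (\ref{weak}) with $F=0$. So $w$ does not depend on $x'$, and $w_3=0$.

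Integrate (\ref{meanvalue}) from $A$ to $t$. By (\ref{p2}) and dominated convergence, $\langle u(t)-u(A)\rangle_x\to0$ as $x_3\to\infty$. By Lemma \ref{averages}, the same is true of $\langle v(t)-u(A)\rangle_x$. Hence
\begin{equation}\label{wdecay}
\langle w(t)\rangle_x\to0\quad\mbox{as }x_3\to\infty,\quad\mbox{for every }t<0.
\end{equation}

Let $W(t)=\int\eta(s)w(t-s)ds$, where $\eta\in C_0^\infty(]0,\infty[)$ is arbitrary. This field inherits all the listed properties of $w$, including (\ref{wdecay}), and it belongs to $Y_0$. By Proposition \ref{normal}, it is smooth, vanishes on the boundary, and satisfies $\partial_tW-\Delta W=-\nabla q$. The left-hand side does not depend on $x'$ and has zero third component. So $\partial_3q=0$, and $\nabla q=b(t)$ depends on time only. Averaging the equation, we get
$$\langle W(t)\rangle_x=-\int\limits_A^tb(\tau)d\tau+O(x_3^{-2}),$$
and (\ref{wdecay}) forces $b=0$. Thus $W$ is a bounded solution of the heat equation with zero initial and boundary values, and so $W=0$. As $\eta$ is arbitrary, $u=v$ almost everywhere in $Q_A^+$.

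Finally, $v$ is continuous and $u$ is weakly-$*$ continuous, so $u(t)=v(t)$ in $L_\infty(\Rp)$ for every $t>A$. Since $A$ is arbitrary, $u$ has a continuous representative with the same time slices, and this representative satisfies (\ref{mild}) everywhere. This proves Theorem \ref{equiv}. $\Box$

\end{document}
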